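# Distortion Exponent in MIMO Fading Channels with Side Information: Beyond the Informed Encoder Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is sent over one block of an $M_t\times M_r$ Rayleigh fading channel to a receiver with fading side information. The transmitter knows neither state. An upper bound on the distortion exponent is derived that accounts for the transmitter's ignorance of the channel. When $\min\{M_t,M_r\}=2$, a scheme that sends each packet at most twice meets this bound. The optimal exponent is thereby characterized by a linear program for every bandwidth ratio and every side information quality, including the case of no side information. For arbitrary antenna numbers, the exponent is found in closed form in a regime that extends the known MISO/SIMO solution, and to within $M_t+M_r-1$ everywhere. Outside the cases already known, the informed encoder bound is shown to be unachievable unless there is no side information and the exponent equals $M_tM_r$. For large arrays, that value is reached at bandwidth ratio about $(M_t+M_r)\ln\min\{M_t,M_r\}$.

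## I. Introduction

A video frame or a batch of sensor readings must often be delivered before the fading changes. The receiver may also hold a correlated signal whose quality the transmitter cannot predict. One codeword must then serve a whole family of channel and side information states. At high SNR, its performance is measured by the *distortion exponent* [2], the rate at which the expected distortion decays with the SNR.

Let $M=\min\{M_t,M_r\}$ and $M^*=\max\{M_t,M_r\}$, and let $b$ be the number of channel uses per source sample. Without side information, an upper bound follows by revealing the channel to the encoder [3], [4]. It is achieved when $M=1$ or $b\ge M_tM_r$ [3], and when $b\le (M^*-M+1)/M$ [5]. Hybrid, progressive, superposition and "box" schemes [3]–[5] give lower bounds for the remaining values of $b$, but a gap persists even for the $2\times2$ channel.

Estella Aguerri and Gündüz [1] added fading side information of quality $\nu$ and derived the corresponding *partially informed encoder bound*. They showed that it is the optimal exponent when $M=1$ and when $b\le\max\{\nu,M^*-M+1\}/M$. To our knowledge, no better upper bound and no further exact regime has been found, with or without side information.

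Our aim is to determine the exponent when $M\ge2$. The main results are the following.

- We prove a new upper bound for all antenna numbers (Theorem 1) and derive a closed-form bound from it (Theorem 2).
- For $M=2$, we characterize the optimal exponent for all $b$ and $\nu$ (Theorem 5).
- For every $M$, we find the optimal exponent in closed form up to $b=(M^*-M+1)/M+\nu/(M-1)$ (Theorem 6). The case $M=1$ is the MISO/SIMO theorem of [1].
- We show that progressive transmission is always within $M_t+M_r-1$ of the optimum (Theorem 7).
- We identify when the informed encoder bound is tight, in terms of a single threshold that we determine for $M=2$ and as $M\to\infty$ (Theorem 8).

For $M\ge3$ we do not obtain the exact exponent at every bandwidth ratio.

Several ingredients have earlier sources. Auxiliary noisy versions of the source were used for Gaussian broadcasting in [7], [8]. The counting behind Theorem 2 is of the kind used for priority encoding and multilevel diversity coding [9], [10], and related inequalities for isotropic fading appear in [11]. Our first scheme develops the box scheme of [5]. Our second uses repetition with interference cancellation, as in random access [12].

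We write $(x)^+=\max\{x,0\}$, and $\mathbf e_i$ and $\mathbf 1$ for the unit and all-ones vectors. The relation $f\mathrel{\dot\le}\rho^a$ means $\limsup_{\rho\to\infty}\log f/\log\rho\le a$, and $\dot\ge$ and $\doteq$ are analogous.

Section II states the problem. Section III gives the upper bounds and Section IV the transmission schemes. Section V compares them, and Section VI concludes. The longer proofs are in the appendices.

## II. Problem Statement

The model is that of [1]. An i.i.d. $\mathcal{CN}(0,1)$ source $S^m$ is encoded into $\mathbf X^n\in\mathbb C^{M_t\times n}$, where $n\le bm$ and $\mathrm E\|\mathbf X^n\|^2\le nM_t$. The receiver observes
$$\mathbf Y^n=\sqrt{\rho/M_t}\,\mathbf H\mathbf X^n+\mathbf N^n,\qquad T^m=\sqrt{\rho_s}\,\Gamma_cS^m+Z^m .$$
The entries of $\mathbf H,\Gamma_c,\mathbf N^n,Z^m$ are independent $\mathcal{CN}(0,1)$ variables, and $\rho_s\doteq\rho^\nu$ with $\nu\ge0$. Only the receiver knows $\mathbf H$ and $\Gamma_c$.

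Let $ED^*$ be the infimum of the expected distortion $\frac1m\mathrm E\|S^m-\hat S^m\|^2$ over all codes and block lengths. The optimal distortion exponent is
$$\Delta^*(b,\nu)=\limsup_{\rho\to\infty}\frac{-\log ED^*}{\log\rho}.$$
All our lower bounds also hold for the limit inferior. The side information alone gives distortion $\mathrm E(1+\rho_s|\Gamma_c|^2)^{-1}\doteq\rho^{-\nu}$, so $\Delta^*\ge\nu$.

Define
$$c_i=2i-1+M^*-M,\qquad C_j=c_1+\dots+c_j,\qquad \sigma(\boldsymbol\alpha)=\sum_{i=1}^Mc_i\alpha_i .$$
Thus $c_M=M_t+M_r-1$ and $C_M=M_tM_r$. Let $\lambda_1\le\dots\le\lambda_M$ be the nonzero eigenvalues of $\mathbf H^H\mathbf H$. The *state* of the channel is the vector with entries $\alpha_i(\mathbf H)=\min\{1,(-\log\lambda_i/\log\rho)^+\}$. It lies in
$$\mathcal A=\{\boldsymbol\alpha:1\ge\alpha_1\ge\dots\ge\alpha_M\ge0\}.$$
By the eigenvalue analysis of Zheng and Tse [6], for $\boldsymbol\alpha\in\mathcal A$ and $d\ge0$,
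$$\Pr\{\lambda_i\le\rho^{-\alpha_i}\ \text{for all }i\}\mathrel{\dot\ge}\rho^{-\sigma(\boldsymbol\alpha)},\qquad \Pr\{\sigma(\boldsymbol\alpha(\mathbf H))\ge d\}\mathrel{\dot\le}\rho^{-d}.\tag{1}$$

The diversity-multiplexing tradeoff $d^*(r)$, for $0\le r\le M$, is the minimum of $\sigma$ on $\mathcal A$ subject to $\sum_i(1-\alpha_i)\le r$. The minimizer $\boldsymbol\alpha^{(r)}$ has the form $(1,\dots,1,x,0,\dots,0)$. The slope $\dot d^*$ equals $-c_i$ on $(M-i,M-i+1)$. In this notation, the bound of [1, Theorem 1] is
$$\Delta_{up}(b,\nu)=\min_{0\le r\le M}\big[d^*(r)+\max\{\nu,br\}\big].\tag{2}$$

## III. Distortion Exponent Upper Bound

The bound (2) treats each channel state separately. We instead follow one code across all states, and record how much information it loses in each.

Call $G:[0,1]^M\to\mathbb R$ a *profile* if it has the following properties.

- **(G1)** $G$ is symmetric and $G(\mathbf 0)=0$. Raising one coordinate by $\epsilon$ raises $G$ by an amount in $[0,b\epsilon]$.
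- **(G2)** $G$ is supermodular: such an increment is nondecreasing in the other coordinates.
- **(G3)** $G$ is Schur-concave: $G(\boldsymbol\alpha-\epsilon\mathbf e_i+\epsilon\mathbf e_j)\ge G(\boldsymbol\alpha)$ whenever $\alpha_i-\alpha_j\ge2\epsilon>0$.

**Theorem 1.** *Let $\nu<\Delta\le\Delta^*(b,\nu)$. There are profiles $G$ and $G_d$, for $0\le d<\Delta-\nu$, such that*
$$G(\mathbf 1)=\Delta,\qquad G_d(\mathbf 1)=d,\qquad G_d(\boldsymbol\alpha)=G(\boldsymbol\alpha)\ \text{ for all }\boldsymbol\alpha\in\mathcal A\text{ with }\sigma(\boldsymbol\alpha)\le d.\tag{3}$$

*Proof.* See Appendix A. ∎

Informally, $G(\boldsymbol\alpha)$ is the information lost in state $\boldsymbol\alpha$. The profile $G_d$ is the same loss after all but the last $d$ units of the source description have been revealed. Property (G3) holds because the transmitter does not know the channel's eigenvectors.

For a closed-form consequence, define
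$$\beta(r)=\int_r^M\frac{|\dot d^*(u)|}{\lceil u\rceil}\,du,\qquad \psi(r)=\begin{cases}\lfloor r\rfloor\,\beta(r),&1\le r\le M,\\ r\,\beta(1),&0\le r\le1.\end{cases}$$

**Theorem 2.** *For all $M_t,M_r,b$ and $\nu$,*
$$\Delta^*(b,\nu)\le\min_{0\le r\le M}\big[d^*(r)+\max\{\nu,\ br-\psi(r)\}\big].\tag{4}$$

*Proof.* See Appendix B. ∎

The difference from (2) is the term $\psi$, which vanishes identically only when $M=1$. For the $2\times2$ channel with $\nu=0$, the choice $r=1$ gives $\Delta^*\le b+\frac12$ for $b\ge\frac12$. At $b=1$, this lowers the upper bound from $2$ to $3/2$.

## IV. Achievable Schemes

Both schemes below send a fixed number of ordered messages using random Gaussian codebooks. A message has *size* $a$ if it consists of $m(a\log\rho-O(1))$ bits. A receiver *recovers* a message if, for its fixed $\mathbf H$, the error probability averaged over the code ensemble vanishes as $m\to\infty$.

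**Lemma 1.** *Suppose the messages have total size $R$. Suppose also that every receiver with $\sigma(\boldsymbol\alpha)\le\delta-\eta$ recovers an initial segment of size at least $R-\sigma(\boldsymbol\alpha)-\eta$. Then $\Delta^*\ge\min\{R,\nu+\delta\}-\eta$.*

*Proof.* The Gaussian source is successively refinable [13], so the messages can be chosen such that an initial segment of size $a$ gives distortion $O(\rho^{-a})$. By (1), $\mathrm E\,\rho^{\sigma(\boldsymbol\alpha(\mathbf H))}\mathrel{\dot\le}1$. The stated receivers therefore contribute $\dot\le\,\rho^{-(R-\eta)}$ to the expected distortion. The other receivers use only the side information, which is independent of $\mathbf H$, and contribute $\dot\le\,\rho^{-(\delta-\eta)-\nu}$.

Our ensembles use at most half the allowed power. Inputs that violate the power constraint thus have vanishing probability and may be replaced by zero. With bounded reconstruction points, decoding errors cost nothing as $m\to\infty$. Some code in the ensemble does at least as well as the average. ∎

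### A. Superposition with time-varying power allocation

Layers are superposed, and the power boundaries between them vary over the block. The variable $\omega_d(s)$ below is the number of channel uses per source sample in which the last $d$ units of the description reach power level $\rho^{s-1}$.

**Theorem 3.** *Let $\omega_d:[0,1]\to[0,b]$, for $0\le d\le\delta$, be nonincreasing in $s$ and nondecreasing in $d$. Put $f_d(\boldsymbol\alpha)=\sum_i\int_{\alpha_i}^1\omega_d(s)\,ds$. Suppose that, for $\boldsymbol\alpha\in\mathcal A$,*
$$f_{d'}(\boldsymbol\alpha)-f_d(\boldsymbol\alpha)\ge d'-d\quad\text{if }\sigma(\boldsymbol\alpha)\le d\le d'\le\delta,\tag{5}$$
$$b\sum_i(1-\alpha_i)-f_\delta(\boldsymbol\alpha)\ge\nu\quad\text{if }\sigma(\boldsymbol\alpha)\le\delta.\tag{6}$$
*Then $\Delta^*(b,\nu)\ge\nu+\delta$.*

*Proof.* See Appendix C. ∎

### B. Two-copy packet transmission

Let $M=2$ and fix an integer $L\ge1$. The scheme is specified by numbers $g(t,y)$, for integers $0\le y\le t\le L$, with increments
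$$p(t,y)=g(t,y)-g(t-1,y)\quad(y<t),\qquad q(t,y)=g(t,y)-g(t,y-1)\quad(y\ge1).$$
We also use variables $z_d(s)\ge0$, for integers $1\le s\le L$ and $0\le d<L(\Delta-\nu)$. Put $t_d=\min\{L,\lfloor d/c_1\rfloor\}$. Let $\mathcal P_L(\Delta)$ be the following system of linear constraints.

- **(P1)** $g(0,0)=0$, $\;g(L,L)\ge L\Delta$, and $q(L,y)\le b$ for all $y$.
- **(P2)** $0\le p(t,0)\le\dots\le p(t,t-1)\le q(t,t)$ for $t\ge1$.
- **(P3)** $p(t,y-1)\le q(t-1,y)$ for $1\le y<t$.
- **(P4)** If $c_1t+c_2y\le d$, then $z_d(y)\ge q(t,y)$ when $y\ge1$, and $z_d(s)\ge p(t,y)$ for $y<s\le t$.
- **(P5)** $g(t_d,0)+\sum_{s=1}^Lz_d(s)\le d$ for every $d$.

Since $q(t,y)-q(t-1,y)=p(t,y)-p(t,y-1)$, constraints (P2) and (P3) imply that
$$q(t,y)\text{ is nondecreasing in }t,\qquad p(t,y)\le q(t,s)\ \text{ for }y<s\le t.\tag{7}$$

The source description is cut into equal packets. A packet is sent on one antenna, or on both antennas at different times and power levels. The mixed differences of $g$ give the number of packets for each pair of levels. Constraint (P3) allows the copies to be arranged so that successive cancellation works.

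**Theorem 4.** *If $M=2$, $\Delta>\nu$ and $\mathcal P_L(\Delta)$ is feasible, then $\Delta^*(b,\nu)\ge\Delta-M_tM_r/L$.*

*Proof.* See Appendix D. ∎

## V. Comparison of the Bounds and Discussion

### A. Optimal distortion exponent for $\min\{M_t,M_r\}=2$

Let $\Delta_L(b,\nu)$ be the supremum of the values $\Delta>\nu$ for which $\mathcal P_L(\Delta)$ is feasible, or $\nu$ if there are none. Feasibility is monotone in $\Delta$, so $\Delta_L$ can be computed by bisection over linear programs with $O(L^2)$ variables.

**Theorem 5.** *Let $M=2$. For all $b>0$, $\nu\ge0$ and $L\ge1$,*
$$\Delta_L(b,\nu)-\frac{M_tM_r}{L}\le\Delta^*(b,\nu)\le\Delta_L(b,\nu).$$
*Hence $\Delta^*=\lim_{L\to\infty}\Delta_L$, and two-copy packet transmission is optimal.*

*Proof.* The lower bound is Theorem 4. For the upper bound, assume $\Delta^*>\nu$ and apply Theorem 1 with $\Delta=\Delta^*$. Set
$$g(t,y)=L\,G(t/L,y/L),\qquad g_d(t,y)=L\,G_{d/L}(t/L,y/L).$$
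Property (G1) gives (P1). Properties (G1) and (G2) give (P2), whose last inequality uses $G(x,x')=G(x',x)$. Property (G3) gives (P3). The increments $p_d,q_d$ of $g_d$ likewise satisfy (P2), (P3) and therefore (7).

Take $z_d(s)=q_d(L,s)$. If $c_1t+c_2y\le d$, then $p,q$ agree with $p_d,q_d$ at $(t,y)$, so (7) gives (P4). Finally,
$$g(t_d,0)+\sum_sz_d(s)\le g_d(L,0)+\sum_sq_d(L,s)=g_d(L,L)=d,$$
which is (P5). ∎

The same argument shows that the necessary condition of Theorem 1 is also sufficient when $M=2$. The optimal scheme needs neither binning nor list decoding.

### B. Optimal distortion exponent in closed form

For $b\le\max\{\nu,c_1\}/M$, it is known that $\Delta^*=\max\{\nu,bM\}$ [1], [5]. The next theorem covers the adjacent regime.

**Theorem 6.** *If $bM\ge\max\{\nu,c_1\}$ and $(M-1)(b-c_1/M)\le\nu$, then*
$$\Delta^*(b,\nu)=\nu+\frac{c_1M\,(bM-\nu)}{bM+c_1(M-1)}.\tag{8}$$

*Proof.* Let $x$ solve $b(M-x)-\frac{M-1}{M}c_1x=\nu$. The hypotheses give $0\le x\le1$, and the right side of (8) equals $\nu+c_1x$. At $r=M-x$ we have $d^*(r)=c_1x$ and $\psi(r)=\frac{M-1}Mc_1x$. Theorem 2 therefore gives $\Delta^*\le\nu+c_1x$.

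For achievability, apply Theorem 3 with $\delta=c_1x$, taking $\omega_d(s)=c_1/M$ for $s<d/c_1$ and $\omega_d(s)=0$ otherwise. If $\sigma(\boldsymbol\alpha)\le d$, then $\sum_i\alpha_i\le d/c_1$, so $f_d(\boldsymbol\alpha)=d-\frac{c_1}M\sum_i\alpha_i$. This gives (5). The left side of (6) is
$$bM-c_1x-\Big(b-\frac{c_1}M\Big)\sum_i\alpha_i\ \ge\ bM-c_1x-\Big(b-\frac{c_1}M\Big)x=\nu.\qquad∎$$

For $M=1$ the second hypothesis always holds, and (8) recovers [1, Theorem 6]. For square channels, (8) equals the exponent of the hybrid scheme in [1, Theorem 3], which is therefore optimal in this regime.

For a $2\times3$ channel with $b=3/2$ and $\nu=1$, the hybrid and broadcast formulas of [1] give $7/3$, and (2) gives $3$. The optimal exponent is $13/5$.

### C. General MIMO

Let $bM>\nu$, and let $r_0\in(0,M)$ be the unique solution of
$$b=\beta_{ls}(r_0)+\frac{\nu}{r_0},\qquad \beta_{ls}(r)=\int_r^M\frac{|\dot d^*(u)|}{u}\,du.$$
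Then $\Delta_{ls}=\nu+d^*(r_0)$ is the exponent of progressive transmission [1], [3].

**Theorem 7.** *If $bM>\nu$, then $\Delta_{ls}\le\Delta^*(b,\nu)\le\Delta_{ls}+M_t+M_r-1$.*

*Proof.* See Appendix E. ∎

For $M\times M$ channels with $b=\kappa M$ and fixed $\nu$, it follows that $\Delta^*/M^2\to x^2$, where $x\in(0,1)$ solves $\kappa=-2x-2\ln(1-x)$. Progressive transmission is thus asymptotically optimal. At $\kappa=2$ the limit is about $0.71$, whereas (2) gives $1$.

It remains to ask when (2) is tight. Let $b_0=\inf\{b:\Delta^*(b,0)=M_tM_r\}$. It was known that $b_0\le M_tM_r$ [3].

**Theorem 8.** *Let $M\ge2$.*

1. *If $b>\max\{\nu,c_1\}/M$, then $\Delta^*<\Delta_{up}$, unless $\nu=0$ and $\Delta^*=M_tM_r$.*
2. *If $M=2$, then $b_0=M_tM_r$.*
3. *For every $\theta\in(0,1)$,*
$$\sum_{i=1}^M\frac{c_i}{M-i+1}\ \le\ b_0\ \le\ \frac{c_M}{1-\theta}\ln\frac{C_M}{\theta c_M}.$$
*Consequently $b_0=(1+o(1))(M_t+M_r)\ln M$ as $M\to\infty$, uniformly in $M^*$.*

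*Proof.* See Appendix F. ∎

For example, the $16\times16$ channel attains its maximal exponent $256$ already at $b=145$, by part 3 with $\theta=1/5$.

## VI. Conclusions

The informed encoder bound is loose for MIMO channels over most of the range where its tightness was in question. The reason is that the information a code loses across channel states must form a supermodular, Schur-concave function. When the smaller array has two antennas, these constraints are also sufficient, and they determine the optimal exponent for all parameters. For larger arrays they give a new exact regime, an additive approximation, and the asymptotic bandwidth needed for the maximal exponent.

Our packet construction relies on mixed differences in two variables. We do not know whether Theorem 1 is tight for $M\ge3$.

## Appendix A: Proof of Theorem 1

Put $\delta=\Delta-\nu$. Along some sequence $\rho\to\infty$, choose codes with expected distortion at most $\rho^{-\Delta+o(1)}$. Their block lengths are arbitrary.

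Let $\mathbf B(\cdot)$ be an independent standard Brownian motion in $\mathbb C^m$, and put $W_u=S^m+\mathbf B(\rho^{-u})$ for $0\le u\le\Delta$. For $u<u'$, $W_u$ is a degraded version of $W_{u'}$. For an $M_t\times M_t$ matrix $\mathbf P\succeq0$, let $Y_{\mathbf P}$ be $\mathbf P^{1/2}\mathbf X^n$ plus unit Gaussian noise, and define
$$\mathcal I_u(\mathbf P)=I(\mathbf X^n;Y_{\mathbf P}\mid W_u).$$
Given $\mathbf H$, the channel output is equivalent to $Y_{\mathbf P}$ with $\mathbf P=\frac{\rho}{M_t}\mathbf H^H\mathbf H$.

**Step 1: three inequalities.** Observing $Y_{\mathbf P}$ and $Y_{\mathbf P'}$ with independent noises is equivalent to observing $Y_{\mathbf P+\mathbf P'}$. Hence $\mathcal I_u$ is nondecreasing, and for $\mathbf P,\mathbf A,\mathbf A'\succeq0$,
$$\mathcal I_u(\mathbf P+\mathbf A+\mathbf A')+\mathcal I_u(\mathbf P)\le\mathcal I_u(\mathbf P+\mathbf A)+\mathcal I_u(\mathbf P+\mathbf A').\tag{9}$$
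Indeed, the two sides differ by $I(Y_{\mathbf A};Y_{\mathbf A'}\mid Y_{\mathbf P},W_u)$.

Next, multiplying one eigenvalue of $\mathbf P$ by $\theta\ge1$ raises $\mathcal I_u$ by at most $n\log\theta$. To see this, write the observation along that eigenvector as $\xi+N$. The extra observation is $\sqrt{\theta-1}\,\xi+N'$. Subtracting $\sqrt{\theta-1}$ times the former leaves noise of variance $\theta$, which bounds its conditional entropy.

Finally, for $u<u'$,
$$\mathcal I_u(\mathbf P)-\mathcal I_{u'}(\mathbf P)=I(W_{u'};Y_{\mathbf P}\mid W_u)\le I(W_{u'};S^m\mid W_u)\le m(u'-u)\log\rho.\tag{10}$$

**Step 2: passing to the limit.** For $\boldsymbol\alpha\in[0,1]^M$, let $\boldsymbol\Lambda_{\boldsymbol\alpha}=\mathrm{diag}(\rho^{1-\alpha_1},\dots,\rho^{1-\alpha_M},0,\dots,0)$. Let $\mathbf V$ be a Haar unitary matrix. By Step 1, the functions
$$(u,\boldsymbol\alpha)\mapsto\frac{\mathrm E_{\mathbf V}\,\mathcal I_u(\mathbf V\boldsymbol\Lambda_{\boldsymbol\alpha}\mathbf V^H)}{m\log\rho}$$
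are nonincreasing in every variable. They are $1$-Lipschitz in $u$ and $b$-Lipschitz in each $\alpha_i$. At $\boldsymbol\alpha=\mathbf 1$ they tend to zero, by the power constraint. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a function $J_u(\boldsymbol\alpha)$ with the same monotonicity and Lipschitz bounds, and $J_u(\mathbf 1)=0$.

Haar invariance makes $J_u$ symmetric. Applying (9) to matrices that are diagonal in the basis $\mathbf V$ makes it submodular.

**Step 3: Schur convexity.** Suppose $\alpha_i\ge\alpha_j\ge\epsilon$. Put $x=\rho^{1-\alpha_i}$, $y=\rho^{1-\alpha_j}$ and $\theta=\rho^\epsilon$, so that $x\le y$. Define
$$\mathbf A_\pm=\tfrac\theta2\,(\sqrt x\,\mathbf e_i\pm\sqrt y\,\mathbf e_j)(\sqrt x\,\mathbf e_i\pm\sqrt y\,\mathbf e_j)^H.$$
Adding $\mathbf A_++\mathbf A_-$ to $\boldsymbol\Lambda_{\boldsymbol\alpha}$ multiplies both $x$ and $y$ by $1+\theta$.

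The $(i,j)$ block of $\boldsymbol\Lambda_{\boldsymbol\alpha}+\mathbf A_\pm$ has determinant $(1+\theta)xy$. Its larger eigenvalue lies between the diagonal entry $(1+\theta/2)y$ and the trace, which is at most $(2+\theta)y$. Its two eigenvalues are thus within constant factors of $x$ and $\theta y$.

Conjugate these matrices by $\mathbf V$, apply (9), and average. The change of eigenvectors is absorbed by Haar invariance, and the constant factors vanish in the limit. We obtain
$$J_u(\boldsymbol\alpha-\epsilon\mathbf e_i-\epsilon\mathbf e_j)+J_u(\boldsymbol\alpha)\le2J_u(\boldsymbol\alpha-\epsilon\mathbf e_j).$$
Letting $\epsilon\to0$ gives $\partial_jJ_u\le\partial_iJ_u$ at every interior point of differentiability with $\alpha_i>\alpha_j$. Since $J_u$ is Lipschitz, we may integrate along almost every line in direction $\mathbf e_j-\mathbf e_i$. By continuity, $-J_u$ satisfies (G3). Therefore $J_u(\mathbf 0)-J_u(\cdot)$ is a profile.

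**Step 4: the distortion constraint.** We claim that, for $\boldsymbol\alpha\in\mathcal A$ with $\sigma=\sigma(\boldsymbol\alpha)<\delta$,
$$J_0(\boldsymbol\alpha)-J_u(\boldsymbol\alpha)=u\qquad\text{for }0\le u\le\Delta-\sigma.\tag{11}$$

Fix $u\in[0,\nu]$ and put $u'=u+\delta-\sigma$. Let $\mathcal E$ be the event that $\lambda_i\le\rho^{-\alpha_i}$ for all $i$ and $\rho_s|\Gamma_c|^2\le\rho^u$. By (1), $\Pr(\mathcal E)\mathrel{\dot\ge}\rho^{-\sigma-\nu+u}$. The expected distortion conditioned on $\mathcal E$ is therefore at most $\rho^{-u'+o(1)}$.

The eigenvector matrix $\mathbf V$ of $\mathbf H^H\mathbf H$ may be taken Haar distributed and independent of $\mathcal E$. Write $Y=Y_{\mathbf V\boldsymbol\Lambda_{\boldsymbol\alpha}\mathbf V^H}$. A decoder holding $(\mathbf V,Y,W_u)$ can draw the eigenvalues and $\Gamma_c$ conditioned on $\mathcal E$. It can then simulate the actual observations by scaling and adding noise. It thus estimates $S^m$, and hence $W_{u'}$, with mean squared error at most $\rho^{-u'+o(1)}$ per sample. This gives
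$$h(W_{u'}\mid W_u,Y,\mathbf V)\le m(-u'+o(1))\log\rho .$$
A direct Gaussian calculation gives $h(W_{u'}\mid W_u)=m(-u+o(1))\log\rho$. By the identity in (10),
$$J_u(\boldsymbol\alpha)-J_{u'}(\boldsymbol\alpha)\ge u'-u.$$

Since $J$ is $1$-Lipschitz in $u$, it has slope exactly $-1$ on $[u,u+\delta-\sigma]$. These intervals, for $u\in[0,\nu]$, cover $[0,\Delta-\sigma]$. This proves (11).

**Step 5: normalization.** Put $\kappa=J_\Delta(\mathbf 0)\ge0$, and for $0\le d\le\Delta$ define
$$G_d(\boldsymbol\alpha)=\big(J_{\Delta-d}(\mathbf 0)-J_{\Delta-d}(\boldsymbol\alpha)-\kappa\big)^+,\qquad G=G_\Delta .$$
A convex nondecreasing function of a nondecreasing supermodular function is supermodular. The map $v\mapsto(v-\kappa)^+$ also preserves (G1) and (G3), so each $G_d$ is a profile.

Applying (11) at $\boldsymbol\alpha=\mathbf 0$ gives $G_d(\mathbf 1)=d$. If $\sigma(\boldsymbol\alpha)\le d<\delta$, applying (11) with $u=\Delta-d$ at both $\mathbf 0$ and $\boldsymbol\alpha$ gives $G_d(\boldsymbol\alpha)=G(\boldsymbol\alpha)$. ∎

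## Appendix B: Proof of Theorem 2

Fix $r$. If $\Delta^*\le\nu+d^*(r)$, there is nothing to prove. Otherwise, apply Theorem 1 with $\Delta=\Delta^*$, and put $F=\sigma-G$. By (3), $F\ge0$ at every point of $\mathcal A$ with $\sigma\le d^*(r)$. All points used below lie in this set. By (G1),
$$\Delta^*=G(\mathbf 1)\le G(\boldsymbol\alpha^{(r)})+br=d^*(r)+br-F(\boldsymbol\alpha^{(r)}).$$
It therefore suffices to prove $F(\boldsymbol\alpha^{(r)})\ge\psi(r)$.

Let $j<M$ and suppose $\alpha'_j=\dots=\alpha'_M$. Let $\boldsymbol\alpha=\boldsymbol\alpha'+\epsilon\mathbf e_j$, and put $d=\sigma(\boldsymbol\alpha)$. Starting from $\boldsymbol\alpha$, raise coordinates $j+1,\dots,M$ by $\epsilon$, one at a time. By symmetry and supermodularity, each step raises $G_d$ by at least $G_d(\boldsymbol\alpha)-G_d(\boldsymbol\alpha')$. By (3),
$$\sigma(\boldsymbol\alpha)=G_d(\mathbf 1)\ge G(\boldsymbol\alpha)+(M-j)\big(G(\boldsymbol\alpha)-G(\boldsymbol\alpha')\big).$$
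Equivalently,
$$\frac{F(\boldsymbol\alpha)}{M-j}\ge\frac{F(\boldsymbol\alpha')+c_j\epsilon}{M-j+1}.\tag{12}$$

For $1\le r<M$, move from $\mathbf 0$ to $\boldsymbol\alpha^{(r)}$ by raising coordinates $1,\dots,M-\lfloor r\rfloor$ in order. Telescoping (12) gives $F(\boldsymbol\alpha^{(r)})\ge\lfloor r\rfloor\beta(r)$.

For $r<1$, start from $(1-r)\mathbf 1$ and raise coordinates $1,\dots,M-1$ by $r$. Telescoping gives $F(\boldsymbol\alpha^{(r)})\ge r\beta(1)$. For $r=M$, we have $\psi(r)=0$. ∎

## Appendix C: Proof of Theorem 3

Fix $L$ and put $d_\ell=\ell\delta/L$. Index the channel uses by $\tau\in[0,b]$, the time divided by $m$. For $0\le\ell\le L$, let $s_\ell(\tau)$ be the length of the interval $\{s:\omega_{d_\ell}(s)>\tau\}$. Put $s_{L+1}(\tau)=1$.

At time $\tau$, layer $\ell\in\{1,\dots,L+1\}$ has independent Gaussian entries of variance $\frac12(\rho^{s_\ell(\tau)-1}-\rho^{s_{\ell-1}(\tau)-1})$. Gaussian noise of variance $\frac12\rho^{s_0(\tau)-1}$ is added to the sum of the layers. Layer $L+1$ carries the first message, of size $\nu$, and is unused if $\nu=0$. Layers $L,\dots,1$ carry the following messages, each of size $\delta/L$.

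Once the higher layers are cancelled, layer $\ell$ supports, per source sample, the rate
$$\int_0^b\sum_i\log\frac{1+\rho^{s_\ell(\tau)}\lambda_i/(2M_t)}{1+\rho^{s_{\ell-1}(\tau)}\lambda_i/(2M_t)}\,d\tau\ \ge\ \log\rho\sum_i\int_0^b\big[(s_\ell-\alpha_i)^+-(s_{\ell-1}-\alpha_i)^+\big]d\tau-O(1).$$
This bound is uniform in $\mathbf H$, because each logarithm is nonnegative and nondecreasing in $\lambda_i$. For $\ell\le L$, Fubini's theorem gives
$$\sum_i\int_0^b(s_\ell-\alpha_i)^+d\tau=f_{d_\ell}(\boldsymbol\alpha).$$

By (5) and (6), a receiver with $\sigma(\boldsymbol\alpha)\le d_\ell$ recovers layers $L+1,\dots,\ell+1$. Their total size is $\nu+\delta-d_\ell$. Apply Lemma 1 with $\eta=\delta/L$, and let $L\to\infty$. ∎

## Appendix D: Proof of Theorem 4

Put $\delta=\Delta-\nu$. Relax the constants $b$ and $L\Delta$ in (P1) slightly to rational values, keeping the index set of $d$ fixed. The resulting rational polyhedron is nonempty, so it contains a rational point. Scale that point down slightly. We obtain a rational solution of (P2)–(P5) with $g(0,0)=0$, with $q(L,y)<b$ for all $y$, and with $g(L,L)\ge L(\Delta-\epsilon)$, where $\epsilon>0$ is arbitrarily small.

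Choose an integer $N$ such that $P=Np$ and $Q=Nq$ are integer valued and $Q(L,y)+1\le Nb$ for all $y$. Divide the block into $\lfloor Nb\rfloor$ slots of $m/N$ channel uses each.

**Step 1: placing the packets.** Every packet is a message of size $1/(NL)$. The packets have the following types.

- For $1\le i\le L$, there are $P(i,0)$ packets of type $(i,0)$.
- For $1\le j\le L$, there are $Q(j,j)$ packets of type $(j,j)$.
- For $1\le j<i\le L$, there are $P(i,j)-P(i,j-1)=Q(i,j)-Q(i-1,j)$ packets of type $(i,j)$.

The total number is $\sum_iP(i,0)+\sum_jQ(L,j)=Ng(L,L)$, so the total size is at least $\Delta-\epsilon$.

Set $P(i,-1)=Q(j-1,j)=0$. The $k$th packet of type $(i,j)$ is sent

- on antenna 1, at level $i$, in slot $P(i,j-1)+k$, if $j<i$;
- on antenna 2, at level $j$, in slot $Q(i-1,j)+k+1$, if $j\ge1$.

No two copies share an antenna, level and slot. By (7), all the slots used exist. By (P3), **a packet sent twice occupies a strictly later slot on antenna 2 than on antenna 1.**

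Each copy has its own Gaussian codebook, with variance $\rho^{s/L-1}/(2L)$ at level $s$. The copies on an antenna are added. The two "antennas" are the first two columns of a Haar unitary matrix, drawn independently for each channel use as part of the code.

**Step 2: two decoding rules.** For a receiver in state $\boldsymbol\alpha$, put $t=\lceil L\alpha_1\rceil$ and $y=\lceil L\alpha_2\rceil$. After a unitary transformation, its observation is
$$\sqrt{\rho/M_t}\;\mathrm{diag}(\sqrt{\lambda_1},\sqrt{\lambda_2})\,\mathbf K\,(x_1,x_2)^T+\text{noise}.$$
Here $\mathbf K$ is a $2\times2$ block of a Haar unitary matrix, i.i.d. over time. Also $\lambda_1\ge\rho^{-t/L}$ if $t<L$, and $\lambda_2\ge\rho^{-y/L}$ if $y<L$. Within any slot, the following rules apply.

- **Rule 1.** A copy on antenna 1 at level $s>t$ can be decoded once the higher copies on antenna 1 are known.
- **Rule 2.** A copy on antenna 2 at level $s>y$ can be decoded once the higher copies on antenna 2, and the copies on antenna 1 at levels $\ge s$, are known.

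For Rule 1, invert the channel. The signal-to-interference-plus-noise ratio is at least a constant times $\rho^{1/L}|\det\mathbf K|^2$, since $\|\mathbf K^{-1}\|\le1/|\det\mathbf K|$. For Rule 2, use the second output alone. The ratio is at least a constant times $\rho^{1/L}|K_{22}|^2$.

Both $\log|\det\mathbf K|$ and $\log|K_{22}|$ are integrable, being logarithms of nonzero polynomials on the unitary group. Each rule therefore supports $\frac1L\log\rho-O(1)$ bits per channel use, which is one packet per slot.

**Step 3: what is decoded.** By Rule 1, every packet with a copy on antenna 1 above level $t$ is decoded. Define
$$\zeta(s)=\max_{s\le i\le t}P(i,y)\quad(y<s\le t),\qquad \zeta(s)=0\quad(s>t).$$
This function is nonincreasing. We claim that every copy on antenna 2 at a level $s>y$ in a slot $\tau>\zeta(s)$ is decoded.

We use downward induction on $\tau$ and, within a slot, on $s$. The higher copies on antenna 2 in slot $\tau$ are known by induction, and the copies on antenna 1 above level $t$ are known. To apply Rule 2, it remains to consider a copy on antenna 1 in slot $\tau$ at a level $i\in[s,t]$. Let its type be $(i,j)$.

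Since $P(i,j)\ge\tau>\zeta(s)\ge P(i,y)$, we have $j>y$. The packet therefore has a second copy, on antenna 2 at level $j$, in a slot
$$\tau'>\max\{\tau,\ Q(i-1,j)\}.$$
We check that $\tau'>\zeta(j)$. For $i\le i'\le t$, we have $P(i',y)\le\zeta(s)<\tau'$. For $j\le i'<i$, (7) gives
$$P(i',y)\le Q(i',j)\le Q(i-1,j)<\tau'.$$
Thus $\tau'>\zeta(j)$ and $\tau'>\tau$, so the packet is known by induction. Rule 2 now proves the claim.

**Step 4: ordering the packets.** Let $d<L\delta$ be an integer, and suppose $c_1t+c_2y\le d$. List the packets at each level of antenna 2 in slot order. By Step 3, a packet that is not decoded is one of the following:

- a packet of type $(i,0)$ with $i\le t\le t_d$;
- one of the first $Q(t,s)$ packets on antenna 2 at a level $s\le y$;
- one of the first $\zeta(s)$ packets on antenna 2 at a level $s\in(y,t]$.

By (P4), both $Q(t,s)$ and $\zeta(s)$ here are at most $Nz_d(s)$. Let $\mathcal J_d$ be the set of packets missed for at least one pair $(t,y)$ with $c_1t+c_2y\le d$. Then (P5) gives
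$$|\mathcal J_d|\le Ng(t_d,0)+N\sum_sz_d(s)\le Nd .$$
The sets $\mathcal J_d$ are nested. We can therefore order the packets so that each $\mathcal J_d$ is a final segment.

Put $\eta=C_2/L$. A receiver with $\sigma(\boldsymbol\alpha)\le\delta-\eta$ has
$$d=c_1t+c_2y<L(\sigma(\boldsymbol\alpha)+\eta)\le L\delta.$$
It recovers everything except a final segment of size at most $d/L\le\sigma(\boldsymbol\alpha)+\eta$. Lemma 1 gives $\Delta^*\ge\Delta-\epsilon-C_2/L$. Now let $\epsilon\to0$. ∎

## Appendix E: Proof of Theorem 7

Let $r(d)$ be the inverse of $d^*$. Apply Theorem 3 with $\delta=d^*(r_0)$ and the constant functions $\omega_d=\beta_{ls}(r(d))$. We have $\partial_d\omega_d=1/r(d)$, and $\sigma(\boldsymbol\alpha)\le d$ implies $\sum_i(1-\alpha_i)\ge r(d)$. Hence (5) and (6) hold, which proves the lower bound.

If $r_0\le1$, the choice $r=0$ in (4) gives $\Delta^*\le\nu+d^*(0)\le\Delta_{ls}+c_M$.

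If $r_0>1$, put $j=\lceil r_0\rceil-1$. Since $|\dot d^*|$ is nonincreasing and $\lceil u-1\rceil\le u$, we have $\beta_{ls}(r_0)\le\beta(r_0-1)$. Since $j<r_0$, and $\lceil u\rceil=j$ on $(r_0-1,j]$,
$$bj-\psi(j)\le\nu+j\big(\beta(r_0-1)-\beta(j)\big)=\nu+d^*(r_0-1)-d^*(j).$$
The choice $r=j$ in (4) now gives $\Delta^*\le\nu+d^*(r_0-1)\le\Delta_{ls}+c_M$. ∎

## Appendix F: Proof of Theorem 8

**Part 1.** Let $r^*$ attain the minimum in (2).

If $r^*=M$, then $\Delta_{up}=bM>\nu$. For small $x>0$, the choice $r=M-x$ in (4) gives $bM-x(b-c_1/M)<bM$.

If $0<r^*<M$, then $\psi$ is bounded away from zero near $r^*$. When $br^*>\nu$, the choice $r=r^*$ in (4) improves strictly on (2). Otherwise, take $r$ slightly larger than $r^*$. Then $br-\psi(r)\le\nu$ and $d^*(r)<d^*(r^*)$, which again gives a strict improvement.

Finally, $r^*=0$ is possible only if $\nu=0$, and then $\Delta_{up}=M_tM_r$.

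**Part 2.** By [3], it suffices to show that $\Delta^*(b,0)=C_2$ implies $b\ge C_2$. Take the profiles of Theorem 1 with $\Delta=C_2$. For $y\le t-\epsilon$, symmetry and supermodularity give
$$G_d(t,t)-G_d(t-\epsilon,t-\epsilon)\ge2\big[G_d(t,y)-G_d(t-\epsilon,y)\big].$$
Choose $y=(d-c_1t)/c_2$, so that $G_d$ may be replaced by $G$ on the right. Letting $\epsilon\to0$ and integrating in $t$, we obtain, for almost every $d\in(0,C_2)$,
$$d=G_d(1,1)\ge G\Big(\frac d{C_2},\frac d{C_2}\Big)+2\int_{d/C_2}^{\min\{1,d/c_1\}}\partial_1G\Big(t,\frac{d-c_1t}{c_2}\Big)dt .$$

Now integrate over $d$. The points $(t,y)$ sweep the triangle $0<y<t<1$, with Jacobian $c_2$. Since $2c_2\ge C_2$,
$$\frac{C_2^2}2\ge C_2\int_0^1G(y,y)\,dy+2c_2\int_0^1\big[G(1,y)-G(y,y)\big]dy\ge C_2\int_0^1G(1,y)\,dy .$$
By (G1), $G(1,y)\ge C_2-b(1-y)$. Hence $C_2/2\ge C_2-b/2$, that is, $b\ge C_2$.

**Part 3.** If $\Delta^*(b,0)=C_M$, the choice $r=1$ in (4) gives $b\ge c_M+\beta(1)$. This is the stated lower bound.

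For the upper bound, apply Theorem 3 with $\nu=0$ and $\delta=C_M$. Write $a=1-s$ and $v=C_M-d$. Set $\omega_d(1)=0$, and for $a>0$ set
$$\omega_d(s)=\frac{c_M}{1-\theta}\left(\ln\frac{C_M\,a}{\theta\max\{v,\,c_Ma\}}\right)^+ .$$
These functions have the required monotonicity and do not exceed the stated upper bound. When $b$ is at least that bound, (6) holds.

The derivative $\partial_d\omega_d$ equals $c_M/((1-\theta)v)$ for $\theta v/C_M<a<v/c_M$, and is zero elsewhere. With $a_i=1-\alpha_i$, this gives
$$\partial_df_d(\boldsymbol\alpha)=\frac{c_M}{(1-\theta)v}\sum_i\Big(\min\Big\{a_i,\frac v{c_M}\Big\}-\frac{\theta v}{C_M}\Big)^+ .$$
Suppose $\sigma(\boldsymbol\alpha)\le d$, so that $\sum_ic_ia_i\ge v$. If some $a_i\ge v/c_M$, that term alone contributes at least $1$. Otherwise, since $c_M\ge c_i$,
$$\partial_df_d(\boldsymbol\alpha)\ge\frac1{(1-\theta)v}\sum_ic_i\Big(a_i-\frac{\theta v}{C_M}\Big)\ge1 .$$
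Integrating in $d$ gives (5), so $\Delta^*(b,0)=C_M$.

The lower bound on $b_0$ equals $(c_M+2)\sum_{j=1}^M\frac1j-2M$, which is at least $c_M(\ln M-1)$. In the upper bound, use $C_M\le Mc_M$ and take $\theta=1/\ln M$. Both bounds are then $(1+o(1))\,c_M\ln M$. ∎

## References

[1] I. Estella Aguerri and D. Gündüz, "Distortion exponent in MIMO fading channels with time-varying source side information," arXiv:1409.0494, 2014.

[2] J. N. Laneman, E. Martinian, G. W. Wornell, and J. G. Apostolopoulos, "Source-channel diversity for parallel channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[3] D. Gündüz and E. Erkip, "Joint source-channel codes for MIMO block-fading channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[4] G. Caire and K. Narayanan, "On the distortion SNR exponent of hybrid digital-analog space-time coding," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[5] K. Bhattad, K. R. Narayanan, and G. Caire, "On the distortion SNR exponent of some layered transmission schemes," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

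[6] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[7] Z. Reznic, M. Feder, and R. Zamir, "Distortion bounds for broadcasting with bandwidth expansion," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[8] C. Tian, S. Diggavi, and S. Shamai, "Approximate characterizations for the Gaussian source broadcast distortion region," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[9] A. Albanese, J. Blömer, J. Edmonds, M. Luby, and M. Sudan, "Priority encoding transmission," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[10] R. W. Yeung and Z. Zhang, "On symmetrical multilevel diversity coding," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[11] Y. Zhu and D. Guo, "The degrees of freedom of MIMO interference channels without state information at transmitters," arXiv:1008.5196, 2010.

[12] E. Casini, R. De Gaudenzi, and O. del Rio Herrero, "Contention resolution diversity slotted ALOHA (CRDSA): An enhanced random access scheme for satellite access packet networks," *IEEE Trans. Wireless Commun.*, vol. 6, 2007.

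[13] W. H. R. Equitz and T. M. Cover, "Successive refinement of information," *IEEE Trans. Inf. Theory*, vol. 37, 1991.
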